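# Norm inflation from rest and a complete Sobolev classification for viscous non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $(q,s)\in\mathbb R^2$ for which viscous non-resistive MHD on $\mathbb R^d$, $d\ge2$, has norm inflation in $H^q\times H^s$. It occurs exactly outside the strip $\{s>d/2,\ |q-s|\le1\}$ and the energy point $(0,0)$. For $0<s\le d/2$ the magnetic field inflates in $H^s$ although the fluid starts at rest and its velocity stays small in $H^{s+1}$. This settles the borderline space $H^{d/2}\times H^{d/2}$. For every inflating pair with $q,s\ge0$, generic data admit no solution that obeys the energy inequality and stays bounded in $H^q\times H^s$ for a positive time.

## 1. Introduction

We study
$$
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=B\cdot\nabla B,\qquad
\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}B=0
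\tag{1.1}
$$
on $\mathbb R^d$, $d\ge 2$. All data are real and divergence-free. Write $z=(u,B)$ and $\|z\|_{q,s}^2=\|u\|_{H^q}^2+\|B\|_{H^s}^2$. A solution is *smooth on $[0,T]$* if it lies in $C([0,T];H^k)$ for every $k$.

There is *norm inflation* in $H^q\times H^s$ if for every $\varepsilon>0$ there are a Schwartz datum $z_0$ and a time $0<T<\varepsilon$ such that the solution is smooth on $[0,T]$ and
$$\|z_0\|_{q,s}<\varepsilon,\qquad \|z(T)\|_{q,s}>1/\varepsilon .$$

### Previous results

For $s>d/2$, Fefferman, McCormick, Robinson and Rodrigo proved local existence and uniqueness for $q=s$ [9] and for $s-1<q<s$ [10]. Li [12] reached $q=s-1$. The following ill-posedness results are known.

- Chen, Nie and Ye [7] proved magnetic norm inflation in $H^{d/2-1}\times H^{d/2}$ for $d\ge2$.
- Wan, Ye and Yin [14] proved it in $H^{\sigma}\times H^{\sigma+1}$ for $d=3$ and $0<\sigma<1/2$.
- Wang [15] proved it for $d\in\{2,3\}$, $s>d/2$ and $q<s-1$, with the velocity staying small in $H^q$.
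- Taking $B=0$ transfers Navier–Stokes results, such as those of Luo [13], which concern $q<d/2-1$.

Ban, Guo and Guo [2] treat the Besov endpoint $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$.

All these Sobolev results rely on a rough initial velocity: they need $q\le s-1$ or $q<d/2-1$. In particular, they do not reach $H^{d/2}\times H^{d/2}$, the endpoint of [9], where ill-posedness was suspected (see the introduction of [7]).

### New results

Let $\mathcal W=\{(q,s): s>d/2,\ s-1\le q\le s+1\}$.

**Theorem 1 (classification).** *Let $d\ge2$ and $(q,s)\in\mathbb R^2$. There is norm inflation in $H^q\times H^s$ if and only if $(q,s)\notin\mathcal W\cup\{(0,0)\}$. More precisely:*

| Case | Range | Inflating component | Additional property |
|---|---|---|---|
| (a) | $0<s\le d/2$, any $q$ | $B$ | $u_0=0$ |
| (b) | $s>d/2$, $q<s-1$ | $B$ | $u$ stays small in $H^q$ |
| (c) | $s>d/2$, $q>s+1$ | $u$ | $u_0=0$ |
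| (d) | $s<0$, any $q$ | $u$ | $u_0=0$ |
| (e) | $s=0$, $q>0$ | $u$ | $u_0=0$ |
| (f) | $s=0$, $q<0$ | $B$ | |

Case (b) with $d\in\{2,3\}$ is the main theorem of [15], and the absence of inflation in $\mathcal W$ is essentially known. We include short proofs of both in all dimensions. The main new case is (a), which holds in a stronger form.

**Theorem 2 (inflation from rest).** *Let $d\ge2$, $0<s\le d/2$ and $\varepsilon>0$. There are a Schwartz field $B_0$ and $0<t_*<\varepsilon$ such that the solution with datum $(0,B_0)$ is smooth on $[0,t_*]$ and*
$$
\|B_0\|_{H^s}<\varepsilon,\qquad \sup_{t\le t_*}\big(\|u(t)\|_{H^{s+1}}+\|B(t)\|_{L^\infty}\big)<\varepsilon,\qquad \|B(t_*)\|_{H^s}>1/\varepsilon .
$$

An *energy solution* on $[0,T]$ is a distributional solution that is weakly continuous in $L^2$ and satisfies $\|z(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\|z_0\|_2^2$ for all $t$.

**Theorem 3 (generic non-existence).** *Let $q,s\ge0$ and $(q,s)\notin\mathcal W\cup\{(0,0)\}$. There is a dense $G_\delta$ set of divergence-free data in $H^q\times H^s$ for which no energy solution belongs to $L^\infty(0,T;H^q\times H^s)$, for any $T>0$. Indeed, in any energy solution the component listed in the table is unbounded. In cases (a), (c) and (e), the same holds for $u_0=0$ and a dense $G_\delta$ set of divergence-free $B_0\in H^s$.*

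This strengthens [15] on its own range when $q\ge0$, and it also strengthens the Sobolev results of [7, 14] for (1.1).

### Method

Suppose $B_0(0)=\mu e_1$, and add a very concentrated bubble of amplitude $a$ that vanishes at the origin. Its interaction with $\mu e_1$ creates a strain of size $\mu a$ at the origin, while $\|B_0\|_{H^{d/2}}^2$ increases only by $O(a^2)$. We find a profile for which this strain has a fixed sign under every diagonal deformation. The errors are controlled by the deformation alone, so we can keep adding bubbles until the deformation is large. A wave packet then converts deformation into Sobolev growth.

That last step follows the strategy of Bourgain and Li [4]. Adding scales one at a time is in the spirit of Córdoba and Martínez-Zoroa [8] and of [3]. The packet mechanism in (b) is Wang's, and (d) uses high-to-low frequency transfer as in [5]. For related uses of distant superposition and Baire category, see [2, 6].

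## 2. Preliminaries

Write $H^\infty=\bigcap_kH^k$. The classical energy method gives a unique local smooth solution for $H^\infty$ data, with lifespan controlled by any $H^k$ norm, $k>d/2+1$. A subscript $t$ or $T$ on a time norm refers to $[0,t]$ or $[0,T]$.

### Transport

Let $X$ be the flow of $u$, and let $|DX|$ denote the operator norm. Since $\det DX=1$, we have $|(DX)^{-1}|\le|DX|^{d-1}$. Set
$$X_*f=(DX\,f)\circ X^{-1},\qquad \mathcal L_uf=\partial_tf+u\cdot\nabla f-f\cdot\nabla u .$$
If $\mathcal L_uf=g$, then
$$f(t)=X(t)_*\Big(f(0)+\int_0^tX(\tau)_*^{-1}g(\tau)\,d\tau\Big),\tag{2.1}$$
$$\partial_t\big[(DX)^{-1}(Df\circ X)DX\big]=(DX)^{-1}\big[(Dg+f\cdot\nabla Du)\circ X\big]DX.\tag{2.2}$$
In particular, $B(t)=X(t)_*B_0$.

### Heat estimates

Let $\mathbb P$ be the Leray projector and $\mathcal DG(t)=\int_0^te^{(t-\tau)\Delta}\mathbb P\operatorname{div}G\,d\tau$. Then $u=e^{t\Delta}u_0+\mathcal D(B\otimes B-u\otimes u)$.

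Let $t\le1$ and $1<p<\infty$. Maximal regularity and the $L^1$ bound $C\tau^{-1/2}$ for the kernel of $e^{\tau\Delta}\mathbb P\operatorname{div}$ (see [11]) give
$$\|\nabla\mathcal DG\|_{L^p_tL^p}\le C\|G\|_{L^p_tL^p},\qquad \|\mathcal DG\|_{L^\infty_tL^\infty}\le C\|G\|_{L^\infty_tL^\infty}.\tag{2.3}$$

With inhomogeneous dyadic blocks $\Delta_j$, put $\|f\|_{\widetilde L^r_tH^\sigma}=\big\|2^{j\sigma}\|\Delta_jf\|_{L^r_tL^2}\big\|_{\ell^2}$. For $t\le1$, $\sigma\in\mathbb R$ and $1\le r_1\le r\le\infty$, the standard dyadic heat estimate [1] is
$$\|e^{t\Delta}u_0+\mathcal DG\|_{\widetilde L^r_tH^{\sigma+2/r}}\le C\big(\|u_0\|_{H^\sigma}+\|G\|_{\widetilde L^{r_1}_tH^{\sigma-1+2/r_1}}\big).\tag{2.4}$$
For $\sigma>0$ we also use $\|f\otimes f\|_{H^\sigma}\le C\|f\|_\infty\|f\|_{H^\sigma}$ and its analogue in $\widetilde L^\infty_tH^\sigma$ [1].

### A priori bounds

**Lemma 2.1.** *For $s>0$, smooth solutions satisfy*
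$$\|B\|_{\widetilde L^\infty_tH^s}\le Ce^{C\|\nabla u\|_{L^1_tL^\infty}}\big(\|B_0\|_{H^s}+\|B\|_{L^\infty_tL^\infty}\|u\|_{\widetilde L^1_tH^{s+1}}\big).\tag{2.5}$$
*A smooth solution continues as long as $\int\|\nabla u\|_\infty dt$ is finite.*

*Proof.* We have $\frac d{dt}\|\Delta_jB\|_2\le\|[u\cdot\nabla,\Delta_j]B\|_2+\|\Delta_j(B\cdot\nabla u)\|_2$. Split $u$ into $\sum_{k<j-4}\Delta_ku$ and the rest. The first part interacts only with blocks of $B$ near $j$, and the usual commutator bound applies. For the second part, write the transport term in divergence form and put $B$ in $L^\infty$. This gives
$$\frac d{dt}\|\Delta_jB\|_2\le C\sum_{k\ge j-4}\big(\|\nabla u\|_\infty\|\Delta_kB\|_2+\|B\|_\infty2^k\|\Delta_ku\|_2\big).$$
Integrate in time, take the $\ell^2$ norm with weight $2^{js}$, and use Gronwall's inequality to get (2.5).

The same inequality and the $H^k$ energy estimate for $u$ give
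$$\tfrac d{dt}\|z\|_{H^k}^2\le C_k\big(1+\|\nabla u\|_\infty+\|B\|_\infty^2\big)\|z\|^2_{H^k},$$
with the dyadic norm on $B$. Here viscosity absorbs the term $\|B\|_\infty\|B\|_{H^k}\|\nabla u\|_{H^k}$. Since $\|B\|_\infty\le\|B_0\|_\infty\exp\int\|\nabla u\|_\infty$, the criterion follows. ∎

**Proposition 2.2.** *Let $(q,s)\in\mathcal W$. If $z_0\in H^\infty$ and $\|z_0\|_{q,s}$ is small enough, the solution is smooth on $[0,1]$ and*
$$\sup_{t\le1}\|z(t)\|_{q,s}+\|u\|_{L^2_1H^s}+\|\nabla u\|_{L^1_1L^\infty}\le C\|z_0\|_{q,s}.$$

*Proof.* Let $N(t)=\|u\|_{L^2_tH^s}+\|u\|_{\widetilde L^1_tH^{s+1}}+\|B\|_{\widetilde L^\infty_tH^s}$. Since $s>d/2$, we have $\|\nabla u\|_{L^1_tL^\infty}\le CN$ and $\|B\otimes B-u\otimes u\|_{L^1_tH^s}\le CN^2$. Thus (2.4) and (2.5) give $N\le Ce^{CN}(\|z_0\|_{s-1,s}+N^2)$. By continuity $N\le C\|z_0\|_{q,s}$, and Lemma 2.1 gives existence on $[0,1]$.

Now use (2.4) with $r_1=\infty$ for $B\otimes B$ and $r_1=2$ for $u\otimes u$. Since $0<q\le s+1$,
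$$\|u\|_{L^\infty_1H^q}\le C\big(\|u_0\|_{H^q}+N^2+N\|u\|_{L^\infty_1H^q}\big).$$
The last term can be absorbed. ∎

### Stability and superposition

Let $\bar z$ be a smooth solution, $z$ an energy solution, and $(v,h)=z-\bar z$. Testing the equation for $z$ with $\bar z$ and using the energy inequality gives
$$\tfrac12\|(v,h)(t)\|_2^2\le\tfrac12\|(v,h)(0)\|_2^2+\int_0^t\!\!\int\big[(h\cdot\nabla\bar u-v\cdot\nabla\bar B)\cdot h+(h\cdot\nabla\bar B-v\cdot\nabla\bar u)\cdot v\big].$$
Hence the usual weak–strong estimate holds:
$$\|z(t)-\bar z(t)\|_2\le\|z_0-\bar z_0\|_2\exp\big(C\|\nabla\bar z\|_{L^1_tL^\infty}\big).\tag{2.6}$$

**Lemma 2.3.** *Let $k>d/2+1$ be an integer. Let $\tilde z$ be smooth and divergence-free on $[0,T]$, with $\|\tilde z\|_{L^\infty_TH^{k+1}}\le R$, and let it solve (1.1) up to an additive error $E$. If $\|E\|_{L^1_TH^k}$ is small in terms of $k,R,T$, then the solution $z$ with datum $\tilde z(0)$ is smooth on $[0,T]$ and*
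$$\|z-\tilde z\|_{L^\infty_TH^k}\le C_{k,R,T}\|E\|_{L^1_TH^k}.$$

*Proof.* Put $(v,h)=z-\tilde z$ and $y=\|(v,h)\|_{H^k}$. In the $H^k$ energy estimate the top-order transport terms vanish, and $\int(B\cdot\nabla\partial^\alpha h)\cdot\partial^\alpha v+(B\cdot\nabla\partial^\alpha v)\cdot\partial^\alpha h=0$. So $y'\le C(Ry+y^2+\|E\|_{H^k})$. Conclude by Gronwall's inequality and continuity. ∎

Let $z^1,\dots,z^n$ be smooth solutions on $[0,T]$. The sum $\sum_jz^j(t,\cdot-jy)$ solves (1.1) up to cross terms that tend to zero in every $L^1_TH^k$ as $|y|\to\infty$. Distant translates are also asymptotically orthogonal in every $H^\sigma$. By Lemma 2.3, the solution with datum $\sum_jz_0^j(\cdot-jy)$ is smooth on $[0,T]$ for large $|y|$, and for every $t\le T$,
$$\|u(t)\|_{H^q}^2\to\sum_j\|u^j(t)\|_{H^q}^2,\qquad\|B(t)\|_{H^s}^2\to\sum_j\|B^j(t)\|_{H^s}^2.\tag{2.7}$$

**Lemma 2.4.** *Suppose there are smooth solutions with nonzero Schwartz data for which $T$, $\|z_0\|_{q,s}$ and $\|z_0\|_{q,s}/\|u(T)\|_{H^q}$ are simultaneously arbitrarily small. Then $u$ inflates. The same holds with $\|B(T)\|_{H^s}$ and $B$. The property $u_0=0$ is preserved.*

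*Proof.* Take $T<\varepsilon$, $\|z_0\|_{q,s}<\varepsilon/4$, and the ratio below $\varepsilon^2/4$. Apply (2.7) to $n$ copies of $z$, where $\varepsilon/4\le\sqrt n\,\|z_0\|_{q,s}\le\varepsilon/2$. ∎

### Two building blocks

For orthonormal vectors $\omega,\xi$ and real $\phi\in C_c^\infty$ with $\|\phi\|_2^2=2$, define the divergence-free packet
$$w_K=K^{-1}(\omega\,\partial_\xi-\xi\,\partial_\omega)\big(\phi\sin(K\xi\cdot x)\big)=\phi\,\omega\cos(K\xi\cdot x)+O(K^{-1}).\tag{2.8}$$
Its Fourier transform decays rapidly away from $\pm K\xi$. Hence $K^{-\sigma}\|w_K\|_{H^\sigma}\to1$ for every real $\sigma$.

We also use the divergence-free Schwartz field
$$b_*(x)=e^{-|x|^2/2}\big((1-x_2^2)e_1+x_1x_2e_2\big).$$
It satisfies $b_*(0)=e_1$ and $|b_*|^2=e^{-|x|^2}\big(1+x_2^2(|x|^2-2)\big)\le1$.

## 3. Large deformation from rest

Let $0<T\le1$ and $\Lambda\ge2$. A smooth solution $(\bar u,\bar B)$ on $[0,T]$, with flow $\bar X$, is *$(\Lambda,\mu)$-admissible* if
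$$\bar u_0=0,\qquad\|\bar B_0\|_\infty<2\mu,\qquad\sup_{[0,T]\times\mathbb R^d}|D\bar X|\le\Lambda .$$

**Constants in Sections 3 and 4.** The constants $C,c$ and the smallness thresholds for $\mu$ depend only on $d,p,s,\Lambda$ and the fixed profile $b$ defined below. They do not depend on $T$, $\mu$, $a$ or the reference solution. Constants $C'$, terms $o(1)$ as $K\to\infty$, and the meaning of "$K$ large" may depend on everything except $K$.

### 3.1 High-frequency perturbations

For $d<p<\infty$ put
$$\|f\|_{W_K}=K^{d/p}\big(\|f\|_p+K^{-1}\|\nabla f\|_p\big)=\|f(\cdot/K)\|_{W^{1,p}}.$$
Then $\|f\|_\infty\le C\|f\|_{W_K}$, and
$$\|gf\|_{W_K}\le C\big(\|g\|_\infty+K^{-1}\|\nabla g\|_\infty\big)\|f\|_{W_K},\qquad\|f\otimes f\|_{W_K}\le C\|f\|_\infty\|f\|_{W_K}.\tag{3.1}$$
The first estimate in (2.3) holds in $L^p_tW_K$, uniformly in $K$.

**Lemma 3.1.** *Let $\mu$ be small, $0<a\le\mu$, and let $(\bar u,\bar B)$ be $(\Lambda,\mu)$-admissible. Let $h_0=h_0^K\in H^\infty$ satisfy $\|h_0\|_{W_K}\le a$ for large $K$, and $K^{d/p}\|h_0\|_2\to0$. For large $K$, the solution $(u,B)=(\bar u+v,\bar B+h)$ with datum $(0,\bar B_0+h_0)$ is smooth on $[0,T]$, and*
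$$\sup|DX|\le2\Lambda,\qquad\sup|B|\le C\mu,\qquad\sup|u|\le C\mu^2,\tag{3.2}$$
$$\|h\|_{L^\infty_TW_K}\le Ca,\qquad\|\nabla v\|_{L^p_TW_K}\le CT^{1/p}\mu a,\qquad\|v\|_{L^p_TW_K}=o(1),\tag{3.3}$$
$$\sup|X-\bar X|=o(1),\qquad\sup|DX-D\bar X|\le C\mu a.\tag{3.4}$$

*Proof.* Work on an interval $[0,t]\subset[0,T]$ where the solution is smooth and $|DX|\le2\Lambda$. All estimates below are uniform in $t$.

By (2.1), $|B|\le C\mu$. The second estimate in (2.3) and continuity then give $|u|\le C\mu^2$. The same bounds hold for $(\bar u,\bar B)$, and hence for $(v,h)$. The differences satisfy
$$v=\mathcal DG,\qquad G=\bar B\otimes h+h\otimes\bar B+h\otimes h-\bar u\otimes v-v\otimes\bar u-v\otimes v,\tag{3.5}$$
$$\mathcal L_uh=\bar B\cdot\nabla v-v\cdot\nabla\bar B.\tag{3.6}$$

By (2.6), $K^{d/p}\|v\|_{L^\infty_tL^2}=o(1)$. The Gagliardo–Nirenberg inequality $\|v\|_p\le C\|v\|_2^{1-\vartheta}\|\nabla v\|_p^\vartheta$, with $0<\vartheta<1$, therefore gives at each time
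$$\|v\|_{W_K}\le o(1)\big(1+\|\nabla v\|_{W_K}\big).\tag{3.7}$$

Next, $K^{d/p-1}\|f\cdot\nabla Du\|_p\le C'K^{-1}\|f\|_{W_K}+C\|f\|_\infty\|\nabla v\|_{W_K}$. Insert this in (2.2), use (2.1), and absorb the first term for large $K$. We obtain
$$\|f\|_{L^\infty_tW_K}\le C\big(\|f(0)\|_{W_K}+\|\mathcal L_uf\|_{L^1_tW_K}+\|f\|_{L^\infty_tL^\infty}\|\nabla v\|_{L^1_tW_K}\big).\tag{3.8}$$

Let $Y=\|h\|_{L^\infty_tW_K}$ and $Z=\|\nabla v\|_{L^p_tW_K}$. For large $K$, (3.1) gives
$$\|G\|_{W_K}\le C\mu\|h\|_{W_K}+C\|v\|_{W_K},\qquad\|\mathcal L_uh\|_{W_K}\le C\mu\|\nabla v\|_{W_K}+C'\|v\|_{W_K}.$$
By (2.3), (3.7) and (3.8),
$$Z\le CT^{1/p}\mu Y+o(1),\qquad Y\le Ca+C\mu Z+o(1).$$
For small $\mu$ and large $K$, these inequalities and (3.7) prove (3.3) on $[0,t]$.

In particular $\|v\|_{L^1_tL^\infty}=o(1)$, so $\sup|X-\bar X|=o(1)$ by Gronwall's inequality. Finally,
$$\partial_t\big[(D\bar X)^{-1}DX\big]=(D\bar X)^{-1}\big[Dv\circ X+D\bar u\circ X-D\bar u\circ\bar X\big]DX$$
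gives $|DX-D\bar X|\le C\mu a+o(1)$. This proves (3.4) and improves the assumed bound to $|DX|\le\Lambda+1<2\Lambda$. Since $\|\nabla u\|_{L^1_tL^\infty}$ stays bounded, continuity and Lemma 2.1 allow $t=T$. ∎

If $\|h_0\|_{W_K}\to0$, the lemma applies for every $a\in(0,\mu]$, and so
$$\sup|h|+\|\nabla v\|_{L^1_TL^\infty}+\sup|X-\bar X|+\sup|DX-D\bar X|\to0.\tag{3.9}$$

### 3.2 One bubble increases the strain

Let $R_j$ be the reflection $x_j\mapsto-x_j$. Call $B_0$ *symmetric* if
$$B_0(R_1x)=-R_1B_0(x),\qquad B_0(R_jx)=R_jB_0(x)\quad(j\ge2).$$
The field $b_*$ is symmetric. System (1.1) is invariant under reflections and under $B\mapsto-B$. So if $u_0=0$ and $B_0$ is symmetric, uniqueness gives $u(t,R_jx)=R_ju(t,x)$ for all $j$. Then $u(t,0)=0$, the matrices $Du(t,0)$ and $DX(t,0)$ are diagonal, and
$$\ell(u):=\int_0^T\partial_1u_1(t,0)\,dt=\log\partial_1X_1(T,0).\tag{3.10}$$

Fix a nonzero $\chi\ge0$ in $C_c^\infty(\{\eta\in\mathbb R^d:\eta_1\eta_2\ne0\})$ that is even in each variable. Write $\eta=(\eta_1,\eta')$ and set
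$$\gamma(\eta)=\chi(\eta)-\tfrac12\chi(\eta_1/2,\eta'),\qquad b(x)=\int e^{ix\cdot\eta}\gamma(\eta)\Big(e_1-\frac{\eta_1}{\eta_2}e_2\Big)d\eta .$$
The field $b$ is real, Schwartz, divergence-free and symmetric. Also $b(0)=0$, by $\int\gamma=0$ and parity. For the rest of this section take $p=2d$, and normalize $\chi$ so that $\|b\|_{W^{1,p}}=1$.

For a positive diagonal matrix $F$, let $m_F(\eta)=\eta_1^2/|F^{-1}\eta|^2$. This is strictly increasing in $|\eta_1|$ when $\eta_2\ne0$. By compactness there is $c_0=c_0(\Lambda)>0$ such that
$$-\int m_F\,\gamma\,d\eta=\int\chi(\eta)\big[m_F(2\eta_1,\eta')-m_F(\eta)\big]d\eta\ge2c_0\tag{3.11}$$
for all such $F$ with $\det F=1$ and $|F|\le\Lambda$.

**Lemma 3.2.** *Let $\mu$ be small and $0<a\le\mu^2$. Let $(\bar u,\bar B)$ be $(\Lambda,\mu)$-admissible, with $\bar B_0$ symmetric and $\bar B_0(0)=\mu e_1$. Then Lemma 3.1 applies to $h_0=a\,b(K\cdot)$, and for large $K$,*
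$$\ell(u)\ge\ell(\bar u)+c_0T\mu a .$$

*Proof.* We have $\|h_0\|_{W_K}=a$ and $K^{d/p}\|h_0\|_2=O(K^{(1-d)/2})$, so Lemma 3.1 applies. Put
$$S=D\bar u(t,0),\qquad F=D\bar X(t,0),\qquad\beta=\bar B(t,0)=\mu Fe_1,\qquad\tilde h=a\,b_F(Kx),$$
where $b_F=Fb(F^{-1}\cdot)$. Each Schwartz seminorm of $b_F$ is bounded in terms of $\Lambda$.

*Step 1: $h$ is close to $\tilde h$.* Since $F'=SF$, we have $\mathcal L_{Sx}\tilde h=0$. In the variable $y=Kx$, therefore,
$$\mathcal L_u\tilde h=a\,(\rho\cdot\nabla b_F-b_F\cdot\nabla\rho),\qquad\rho(y)=\big[K\bar u(y/K)-Sy\big]+Kv(y/K).$$
The bracket and its first two derivatives are bounded by $C'K^{-1}(1+|y|)^2$. The gradient of $Kv(y/K)$ has $W^{1,p}$ norm $\|\nabla v\|_{W_K}$. Since $v(t,0)=0$, we also have $|Kv(y/K)|\le C|y|\,\|\nabla v\|_{W_K}$. Hence
$$\|\mathcal L_u\tilde h\|_{W_K}\le Ca\|\nabla v\|_{W_K}+o(1).$$
Apply (3.8) to $h-\tilde h$, which vanishes initially and is pointwise at most $Ca$. With (3.3) and (3.6), this gives
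$$\|h-\tilde h\|_{L^\infty_TW_K}\le C(\mu+a)\|\nabla v\|_{L^1_TW_K}+o(1)\le C\mu^2a .$$

*Step 2: the leading part of $v$.* Let $\tilde G=\beta\otimes\tilde h+\tilde h\otimes\beta$ and $\tilde v=\mathcal D\tilde G$. Since $\bar B$ is smooth and $\bar B(t,0)=\beta$, we have $\|(\bar B-\beta)\otimes\tilde h\|_{W_K}=o(1)$. By (3.1), (3.3), (3.5) and Step 1,
$$\|G-\tilde G\|_{L^p_TW_K}\le CT^{1/p}(\mu^3a+a^2)+o(1).$$
Maximal regularity and Hölder's inequality in time give, for large $K$,
$$\|\nabla(v-\tilde v)\|_{L^1_TL^\infty}\le CT\mu^2a.\tag{3.12}$$

*Step 3: the sign.* We have $\mathbb P\operatorname{div}\tilde G=\beta\cdot\nabla\tilde h$ and
$$\tilde h_1=aF_{11}\int e^{iKx\cdot F^{-1}\eta}\gamma(\eta)\,d\eta .$$
On these modes, $\beta\cdot\nabla$ acts as $i\mu K\eta_1$ and $\partial_1$ acts as $iK\eta_1/F_{11}$. Thus
$$\partial_1\tilde v_1(t,0)=-\mu a\int_0^t\!\!\int K^2\eta_1^2\,e^{-(t-\tau)K^2|F(\tau)^{-1}\eta|^2}\gamma(\eta)\,d\eta\,d\tau .$$
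Integrating in $t$ and using (3.11),
$$\int_0^T\partial_1\tilde v_1(t,0)\,dt=-\mu a\int_0^T\!\!\int m_{F(\tau)}\big(1-e^{-(T-\tau)K^2|F(\tau)^{-1}\eta|^2}\big)\gamma\,d\eta\,d\tau\ge2c_0T\mu a-o(1).$$
Together with (3.12), this proves the lemma once $C\mu\le c_0/2$. ∎

### 3.3 Iteration

**Proposition 3.3.** *Let $\Lambda\ge2$, $0<T\le1$, and let $\mu$ be small. There is a $(2\Lambda,\mu)$-admissible solution with Schwartz datum such that*
$$\sup_{[0,T]\times\mathbb R^d}|D\bar X|>\Lambda,\qquad\|\bar B_0\|_{H^{d/2}}\le C\mu,\qquad\|\nabla\bar u\|_{L^1_TL^\infty}\le C .$$

*Proof.* Put $a=T\mu^3$ and start from the datum $(0,B_0^0)=(0,\mu b_*)$. By Proposition 2.2, its solution $z^0$ is smooth on $[0,T]$ with $\|\nabla u^0\|_{L^1_TL^\infty}\le1/2$. It is therefore $(\Lambda,\mu)$-admissible, and $\ell(u^0)\ge-1/2$.

Suppose $z^n$ is $(\Lambda,\mu)$-admissible, with $B_0^n$ symmetric and $B_0^n(0)=\mu e_1$. Set
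$$B_0^{n+1}=B_0^n+a\,b(K\cdot).$$
This field is again symmetric and equals $\mu e_1$ at the origin. Treating $|x|\le K^{-1/2}$ and $|x|>K^{-1/2}$ separately gives
$$\limsup_{K\to\infty}\|B_0^{n+1}\|_\infty\le\max\{\|B_0^n\|_\infty,\ \mu+a\|b\|_\infty\}<2\mu .$$
Moreover, $b(K\cdot)$ is bounded in $H^{d/2}$ and tends weakly to zero. By Lemmas 3.1 and 3.2, we can fix $K$ so large that $z^{n+1}$ is $(2\Lambda,\mu)$-admissible and
$$\ell(u^{n+1})\ge\ell(u^n)+c_0T\mu a,\qquad\|\nabla(u^{n+1}-u^n)\|_{L^1_TL^\infty}\le CT\mu a,$$
$$\|B_0^{n+1}\|_{H^{d/2}}^2\le\|B_0^n\|_{H^{d/2}}^2+Ca^2 .$$
If $\sup|DX^{n+1}|>\Lambda$, stop. Otherwise $z^{n+1}$ is $(\Lambda,\mu)$-admissible, and we repeat with the same constants.

By (3.10), $\ell(u^n)\le\log\Lambda$ as long as the process continues. So it stops at an index $n$ with $nT\mu a\le C$. At that index $\|\nabla u^n\|_{L^1_TL^\infty}\le C$, and
$$\|B_0^n\|_{H^{d/2}}^2\le C\mu^2+Cna^2\le C\mu^2+\frac{Ca}{T\mu}\le C\mu^2 .\qquad∎$$

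## 4. Proof of Theorem 2

Assume $\varepsilon<1$ and put $\theta=T=\varepsilon/2$. Choose $\Lambda\ge2$ with $2^{-s-1}\theta\Lambda>1/\varepsilon$, and fix $p>\max\{d,d/s\}$. Then take $\mu$ small, and let $(\bar u,\bar B)$ be given by Proposition 3.3.

Choose $(t_*,y_*)$ such that $F=D\bar X(t_*,y_*)$ has $|F|>\Lambda$. Necessarily $t_*>0$. Let $\omega,\xi$ be orthonormal eigenvectors of $F^{\mathsf T}F$ for its largest and smallest eigenvalues. Then $|F\omega|>\Lambda$, and $|F\xi|\le1$ because $\det F=1$. Put $x_0=\pi F\xi$, so that $|x_0|\le\pi$. In (2.8), take $\phi$ supported so near $y_*$ that
$$|D\bar X(t_*,y)\omega|\ge\Lambda,\qquad|\xi\cdot D\bar X(t_*,y)^{-1}x_0-\pi|\le\tfrac1{10}\qquad(y\in\operatorname{supp}\phi).\tag{4.1}$$

Let $h_0=\theta K^{-s}w_K$ and $B_0=\bar B_0+h_0$. Since $s\le d/2$,
$$\|B_0\|_{H^s}\le C\mu+\theta+o(1)<\varepsilon .$$
Both $\|h_0\|_{W_K}$ and $K^{d/p}\|h_0\|_2$ are $O(K^{d/p-s})=o(1)$. Hence Lemma 3.1, with $2\Lambda$ in place of $\Lambda$, and (3.9) apply. By (2.6), $\|h\|_{L^\infty_TL^2}\le C'K^{-s}$.

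**Step 1: $\|v\|_{L^2_TL^2}=o(K^{-s})$.** In (3.5) we have
$$\|G\|_{H^{-1}}\le C'\|h\|_{H^{-1}}+C\|h\|_\infty\|h\|_2+C\mu^2\|v\|_2 .$$
Use (2.4) and (3.9), and absorb the last term. For $t\le T$,
$$\|v\|_{L^2_tL^2}\le C'\|h\|_{L^2_tH^{-1}}+o(K^{-s}).$$
Next, $\mathcal L_{\bar u}h=B\cdot\nabla v-v\cdot\nabla B$ is a divergence, with $H^{-1}$ norm at most $C\|v\|_2$. The operators $\bar X(t)_*$ and their inverses are bounded on $H^{-1}$ by $C'$, since their adjoints are bounded on $H^1$. So (2.1) gives
$$\|h(t)\|_{H^{-1}}\le C'K^{-s-1}+C'\|v\|_{L^2_tL^2}.$$
Gronwall's inequality for $\|h\|_{H^{-1}}^2$ proves the claim.

**Step 2: the packet is almost passive.** By (2.3), (3.5) and Step 1,
$$\|\nabla v\|_{L^2_TL^2}\le C\mu\|h\|_{L^\infty_TL^2}+o(K^{-s}).$$
Then (2.1) and (3.6) give $\|h-X_*h_0\|_{L^\infty_TL^2}\le C\mu^2\|h\|_{L^\infty_TL^2}+o(K^{-s})$. Since $\|X_*h_0\|_2\le C\theta K^{-s}$, for small $\mu$ and large $K$ we obtain
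$$\|h-X_*h_0\|_{L^\infty_TL^2}\le C\mu^2\theta K^{-s}.\tag{4.2}$$

**Step 3: the packet grows and stays at high frequency.** Evaluate all flows at $t_*$. Put $f_K=X_*w_K$, $\Phi=X^{-1}$ and $A=\bar X_*(\phi\omega)$. By (3.9),
$$f_K=A\cos(K\xi\cdot\Phi)+o(1)\quad\text{in }L^2 .$$
By (3.9) and the Riemann–Lebesgue lemma,
$$\|f_K\|_2=\|DX\,w_K\|_2\to\Gamma:=\|A\|_2/\sqrt2,$$
and $\Gamma\ge\Lambda$ by (4.1).

Also by (3.9), $K\xi\cdot\big(\Phi(x+x_0/K)-\Phi(x)\big)$ converges uniformly to $\xi\cdot D(\bar X^{-1})(x)\,x_0$. On $\operatorname{supp}A$ this limit is within $1/10$ of $\pi$. Hence
$$\limsup_{K\to\infty}\|f_K(\cdot+x_0/K)+f_K\|_2\le\|A\|_2/10<\Gamma/4 .$$
Let $\Pi_K$ be the Fourier projection onto $|\zeta|>K/2$. For $|\zeta|\le K/2$ we have $|1+e^{i\zeta\cdot x_0/K}|\ge1$. Plancherel's theorem therefore gives $\liminf\|\Pi_Kf_K\|_2\ge3\Lambda/4$.

Since $\|\Pi_K\bar B(t_*)\|_2=o(K^{-s})$, estimate (4.2) yields
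$$\liminf_{K\to\infty}\|B(t_*)\|_{H^s}\ge2^{-s}\theta\big(\tfrac34\Lambda-C\mu^2\big)\ge2^{-s-1}\theta\Lambda>1/\varepsilon .$$

**Step 4: the velocity stays small.** Proposition 3.3 and (3.9) give $\|\nabla u\|_{L^1_TL^\infty}\le C$. By (2.5), (2.4) and (3.2),
$$\|B\|_{\widetilde L^\infty_TH^s}\le C+C\mu\|u\|_{\widetilde L^\infty_TH^{s+1}},\qquad
\|u\|_{\widetilde L^\infty_TH^{s+1}}\le C\mu\|B\|_{\widetilde L^\infty_TH^s}+C\mu^2\|u\|_{\widetilde L^\infty_TH^s}.$$
Hence $\sup_{t\le T}(\|u\|_{H^{s+1}}+\|B\|_\infty)\le C\mu<\varepsilon$ for small $\mu$. Taking $K$ large completes the proof. ∎

## 5. Proof of Theorem 1

Proposition 2.2 excludes inflation in $\mathcal W$, and the energy identity excludes it at $(0,0)$. Cases (a)–(f) cover all other pairs, and (a) follows from Theorem 2.

In (b)–(d), use (2.8) with $\xi=e_1$, $\omega=e_2$ and $\phi(0)\ne0$. Let $Q_K$ be the Fourier projection onto $K/2<|\zeta|<2K$. Then
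$$K^{-1}\|Q_K(b_*\cdot\nabla w_K)\|_2\to\kappa:=\|(b_*)_1\phi\|_2/\sqrt2>0.\tag{5.1}$$

### Case (b): $s>d/2$ and $q<s-1$

Choose $\sigma$ with $\max\{d/2,s-1,q+1\}<\sigma<s$. Take
$$u_0=\lambda K^{1-s}w_K,\qquad B_0=\mu b_*,\qquad T=K^{-2},$$
with $\mu$ small, then $\lambda$ large, then $K\to\infty$. Since $\|u_0\|_{H^{\sigma-1}}\to0$, Proposition 2.2 at $(\sigma-1,\sigma)$ gives a smooth solution on $[0,1]$ with $\|u\|_{L^\infty_1H^q}+\|u\|_{L^2_1L^\infty}\le C\mu$.

Suppose that $\|B\|_{L^\infty_TH^s}\le1/\varepsilon$ along a sequence $K\to\infty$. By (2.4),
$$\|u-e^{t\Delta}u_0\|_{L^\infty_TH^{s-1}\cap L^2_TH^s}\le CT^{1/2}\varepsilon^{-2}+C\|u\|_{L^2_TL^\infty}\|u\|_{L^\infty_TH^{s-1}}.\tag{5.2}$$
After absorbing the last term, $u$ is bounded in $L^\infty_TH^{s-1}\cap L^2_TH^s$. Since $T\to0$, interpolation gives $\|u\|_{L^2_TH^\sigma}=o(1)$. So the right side of (5.2) is $o(1)$.

The magnetic equation gives $\|B-B_0\|_{L^\infty_TH^{s-1}}=O(K^{-1})$, and hence $\|B-B_0\|_{L^\infty_TH^\sigma}=o(1)$. Integrate that equation again, using $H^\sigma\cdot H^{s-1}\subset H^{s-1}$ and the Cauchy–Schwarz inequality in time:
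$$B(T)=B_0+B_0\cdot\nabla\int_0^Te^{t\Delta}u_0\,dt+o(K^{-1})\quad\text{in }H^{s-1}.$$
Now $K^2\int_0^Te^{t\Delta}w_K\,dt=(1-e^{-1})w_K+o(K)$ in $H^1$. By (5.1),
$$K^s\|Q_KB(T)\|_2\to(1-e^{-1})\kappa\lambda\mu .$$
For large $\lambda$ this contradicts the assumed bound. Thus $\|B(t)\|_{H^s}>1/\varepsilon$ at some $t\le K^{-2}$.

### Case (c): $s>d/2$ and $q>s+1$

Take $u_0=0$, $B_0=\mu(b_*+K^{-s}w_K)$ and $T=K^{-2}$, with $\mu$ small. Proposition 2.2 at $(s,s)$ gives a smooth solution on $[0,1]$, bounded in $H^s\times H^s$ uniformly in $K$.

By (2.4), $\|u\|_{L^\infty_TH^s}=O(K^{-1})$. The magnetic equation then gives $\|B-B_0\|_{L^\infty_TH^{s-1}}=O(K^{-3})$. Using (2.4) again,
$$u(T)=\int_0^Te^{t\Delta}\mathbb P(B_0\cdot\nabla B_0)\,dt+O(K^{-3})\quad\text{in }H^{s-1}.$$
In $L^2$ we have
$$B_0\cdot\nabla B_0=\mu^2b_*\cdot\nabla b_*+\mu^2K^{-s}\big[b_*\cdot\nabla w_K-w_K\cdot\nabla b_*\big]+o(K^{1-s}),$$
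and the bracket is divergence-free. So (5.1) gives $\|Q_K\mathbb P(B_0\cdot\nabla B_0)\|_2=(\kappa+o(1))\mu^2K^{1-s}$. For $|\zeta|<2K$ we have $\int_0^Te^{-t|\zeta|^2}dt\ge e^{-4}K^{-2}$. It follows that
$$\|u(T)\|_{H^q}\ge c\mu^2K^{q-s-1}\to\infty .$$

### Case (d): $s<0$

Fix $0<T\le1$, $0<\alpha<-s$ and $p>\max\{d,d/\alpha\}$. Take $u_0=0$ and $B_0=K^{-\alpha}w_K$. Apply Lemma 3.1 and (3.9) with the zero reference solution and a fixed small $\mu$. The solution is smooth on $[0,T]$, and $X\to\mathrm{id}$ and $DX\to I$ uniformly.

By (2.1), $\|B\|_2+\|B\|_\infty=O(K^{-\alpha})$. By (2.4) and (3.2), $\|u\|_{L^2_TL^2}=O(K^{-2\alpha})$. Hence $K^{2\alpha}u\otimes u\to0$ in $L^1_TL^1$. For each $t$ and each bounded Lipschitz matrix field $\Psi$,
$$K^{2\alpha}\int B\otimes B:\Psi=\int(DXw_K)\otimes(DXw_K):\Psi\circ X\ \to\ \tfrac12\int\phi^2\,e_2\otimes e_2:\Psi .$$

Let $V=\frac12\int_0^Te^{t\Delta}\mathbb P\big(e_2\,\partial_2(\phi^2)\big)dt\in H^\infty$. It is nonzero, because $\widehat{\phi^2}$ does not vanish near the origin. Testing Duhamel's formula with $V$ and using dominated convergence,
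$$K^{2\alpha}\langle u(T),V\rangle=-K^{2\alpha}\int_0^T\!\!\int(B\otimes B-u\otimes u):\nabla e^{(T-t)\Delta}V\ \to\ \|V\|_2^2>0 .$$
So for every $q$ there is $c>0$ with $\|u(T)\|_{H^q}\ge cK^{-2\alpha}$ for large $K$. On the other hand, $\|B_0\|_{H^s}=O(K^{s-\alpha})=o(K^{-2\alpha})$. Lemma 2.4 applies.

### Case (e): $s=0$ and $q>0$

The rescaling $z^\lambda(t,x)=\lambda z(\lambda^2t,\lambda x)$ preserves (1.1), and
$$\|\lambda f(\lambda\cdot)\|_{H^q}=\lambda^{1-d/2}\big\|(1+\lambda^2|\zeta|^2)^{q/2}\hat f\big\|_2.\tag{5.3}$$
The construction in (d) provides a solution with $u_0=0$, $\|B_0\|_2$ arbitrarily small, and $u(T)\ne0$. For $\lambda\ge1$ we have $\|B_0^\lambda\|_2\le\|B_0\|_2$. Since $q>0$, (5.3) gives $\|u^\lambda(T/\lambda^2)\|_{H^q}/\|B_0^\lambda\|_2\to\infty$ as $\lambda\to\infty$. Lemma 2.4 applies.

### Case (f): $s=0$ and $q<0$

We first construct a Navier–Stokes flow with large deformation. With $\chi$ as in Section 3.2 and $L>0$, let
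$$V(x)=\int\sin(x\cdot\eta)\,\eta_1\chi(\eta)\Big(e_1-\frac{\eta_1}{\eta_2}e_2\Big)d\eta,\qquad U_0=\frac LN\sum_{j=1}^N2^jV(2^j\cdot).$$
Then $U_0(R_jx)=R_jU_0(x)$ for all $j$, and
$$\int_0^\infty\partial_1(e^{t\Delta}U_0)_1(0)\,dt=\kappa_0L,\qquad\kappa_0=\int\frac{\eta_1^2}{|\eta|^2}\chi\,d\eta>0 .$$

Let $\|f\|_{\mathcal A}=\|\hat f\|_{L^1}$, which defines an algebra embedded in $L^\infty$. We have $\|e^{t\Delta}U_0\|_{\mathcal A}\le C\frac LN\sum_j2^je^{-c4^jt}$, so $\|e^{t\Delta}U_0\|^2_{L^2(0,\infty;\mathcal A)}\le CL^2/N$. Minkowski's inequality gives, for every $t>0$,
$$\|\mathcal DG\|_{L^2_t\mathcal A}+\|\nabla\mathcal DG\|_{L^1_t\mathcal A}\le C\|G\|_{L^1_t\mathcal A}.$$
Let $(U,0)$ be the solution with datum $(U_0,0)$. For large $N$, a continuity argument yields
$$\|U\|_{L^2_t\mathcal A}^2+\|\nabla(U-e^{t\Delta}U_0)\|_{L^1_tL^\infty}\le CL^2/N\le1 .$$
So $U$ is global by Lemma 2.1. As in (3.10), its flow satisfies $\partial_1X_1(T,0)\ge e^{\kappa_0L-2}$ for some finite $T$.

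Fix a packet $w=w_K$ with $\omega=e_1$, $\xi=e_2$, $\phi$ supported near $0$, and $K$ large. Then $\|X(T)_*w\|_2\ge e^{\kappa_0L-3}\|w\|_2$. The pair $(U,\mu X_*w)$ solves (1.1) up to an error $O(\mu^2)$. By Lemma 2.3, for all small $\mu$ the solution with datum $(U_0,\mu w)$ is smooth on $[0,T]$ and satisfies $\|B(T)\|_2\ge e^{\kappa_0L-4}\|B_0\|_2$.

Now rescale and let $\lambda\to\infty$. Since $q<0$, (5.3) and dominated convergence give
$$\|z_0^\lambda\|_{q,0}=\lambda^{1-d/2}\big(\|B_0\|_2+o(1)\big),\qquad\|B^\lambda(T/\lambda^2)\|_2=\lambda^{1-d/2}\|B(T)\|_2 .$$
As $L$ is arbitrary, Lemma 2.4 applies. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Let $\mathcal X$ be the divergence-free subspace of $H^q\times H^s$. In cases (a), (c) and (e) we may instead take its subspace $\{u_0=0\}$. Let $\mathcal N(z)\in[0,\infty]$ be the norm of the inflating component, that is, $\|B\|_{H^s}$ or $\|u\|_{H^q}$.

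The functional $\mathcal N$ is weakly lower semicontinuous on $L^2$. In particular, its supremum and essential supremum in time agree along an energy solution.

Let $O_n$ be the interior in $\mathcal X$ of the set of data for which every energy solution on $[0,1/n]$ satisfies $\sup_{t\le1/n}\mathcal N(z(t))>n$. We claim that $O_n$ is dense.

Data in $H^\infty$ are dense in $\mathcal X$. Take such a datum $z_0^1$, with solution smooth on $[0,T_1]$. Take an inflating solution from Theorem 1 with $\varepsilon<\min\{T_1,1/n\}$, and add a distant translate of its datum to $z_0^1$. By (2.7) and translation invariance, we obtain a solution $\bar z$, smooth on $[0,T]$ with $T<1/n$, such that
$$\bar z_0\in\mathcal X,\qquad\|\bar z_0-z_0^1\|_{q,s}<\varepsilon,\qquad\mathcal N(\bar z(T))>n .$$
The set $\{\mathcal N>n\}$ is open in $L^2$, and $\mathcal X$ embeds continuously in $L^2$. By (2.6), every energy solution whose datum is close enough to $\bar z_0$ in $\mathcal X$ satisfies $\mathcal N(z(T))>n$. So $\bar z_0\in O_n$, which proves the claim.

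By Baire's theorem, $\bigcap_nO_n$ is a dense $G_\delta$ set. If $z$ is an energy solution on $[0,T]$ with datum in this set, then $\sup_{t\le T}\mathcal N(z(t))>n$ for every $n\ge1/T$. ∎

## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. Y. Ban, B. Guo, M. Guo, Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD, arXiv:2609.17192.
3. R. Bianchini, D. Córdoba, L. Martínez-Zoroa, Non existence and strong ill-posedness in $H^2$ for the stable IPM equation, arXiv:2410.01297.
4. J. Bourgain, D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, *Invent. Math.* 201 (2015).
5. J. Bourgain, N. Pavlović, Ill-posedness of the Navier–Stokes equations in a critical space in 3D, *J. Funct. Anal.* 255 (2008).
6. N. Camps, L. Gassot, Pathological set of initial data for scaling-supercritical nonlinear Schrödinger equations, arXiv:2203.04840.
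7. Q. Chen, Y. Nie, W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, arXiv:2404.14825.
8. D. Córdoba, L. Martínez-Zoroa, Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG, *Adv. Math.* 407 (2022).
9. C. Fefferman, D. McCormick, J. Robinson, J. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, *J. Funct. Anal.* 267 (2014).
10. C. Fefferman, D. McCormick, J. Robinson, J. Rodrigo, Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces, *Arch. Ration. Mech. Anal.* 223 (2017).
11. P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.
12. Y. Li, Local wellposedness for the non-resistive MHD equations in optimal Sobolev spaces, arXiv:1807.01206.
13. X. Luo, Sharp norm inflation for 3D Navier–Stokes equations in supercritical spaces, arXiv:2504.08288; see also arXiv:2404.07813.
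14. Z. Wan, W. Ye, Z. Yin, Strong ill-posedness for the MHD system in the supercritical regime: inviscid and viscous, arXiv:2608.02330.
15. Y. Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.
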